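\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title{\textbf{Heights and truncated Poincar\'e metrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gdiv}{div}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\pd}{\partial}
\newcommand{\cpd}{\bar{\partial}}
\newcommand{\ddc}{dd^{c}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\AL}{\mathscr{L}}
\newcommand{\HAL}{\overline{\mathscr{L}}}
\newcommand{\nh}{\widetilde{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
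\newcommand{\PP}{\mathbb{P}}

\begin{document}
\setcounter{tocdepth}{1}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Freixas i Montplet \cite{F} that compares the height of a cycle for a pre-log-log metric with its height for a smooth metric. The theorem is obtained in full, including the exponent $1$ for good metrics. The singular metric enters only through a pointwise bound by a Poincar\'e metric. We then estimate the Poincar\'e volume of a cycle near the boundary by applying Liouville's inequality to a family of smooth metrics.
\end{abstract}

\tableofcontents

\subsubsection*{Conventions}
The notation $f\prec g$ means $f\leq Cg$ for some constant $C>0$. Such a constant never depends on the cycle under consideration. We put $\ddc=i\pd\cpd/2\pi$.

Let $K$ be a number field. An arithmetic variety is a flat projective scheme $\X$ over $\Spec\OO_K$ whose generic fiber is regular, of pure dimension $n$. The compact manifold $\X(\C)$ is the disjoint union of the complex fibers over all the embeddings $K\hookrightarrow\C$. Metrics on line bundles over $\X$ are invariant under the complex conjugation $F_\infty$ of $\X(\C)$.

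An integral over an analytic cycle is the sum, with multiplicities, of the integrals over the smooth loci of its components. Proper analytic subsets of the components have measure zero and are ignored.

\section{Introduction}
Two classical finiteness theorems lie behind the subject of this paper. Faltings \cite[Lemma 3]{Fa} showed that the height of points attached to an ample line bundle keeps its finiteness property, away from the singular locus, when the metric has logarithmic singularities. For cycles of any dimension and smooth metrics, the result is the following.

\begin{theorem}[Bost--Gillet--Soul\'e {\cite[3.2.4 and 3.2.5]{BGS}}]\label{thm_BGS}
Let $\HAL_0$ be an ample line bundle with a smooth metric on an arithmetic variety. Among the effective cycles $z$ of a given codimension, only finitely many have $\deg_{\AL_K}z$ and $h_{\HAL_0}(z)$ below a given bound. Moreover all of them satisfy $h_{\HAL_0}(z)\geq-\kappa\deg_{\AL_K}z$, for a constant $\kappa>0$.
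\end{theorem}

Burgos, Kramer and K\"uhn \cite{BKK} defined heights of cycles for pre-log-log metrics, a class that contains the good metrics of Mumford \cite{Mu}. Freixas i Montplet extended Theorem \ref{thm_BGS} to these heights by means of a comparison inequality. Our aim is a simpler proof of that inequality.

To state it, let $D\subseteq\X_K$ be a divisor and $U=\X(\C)\setminus D(\C)$. Let $\Z^p_U(\X)$ be the group of codimension $p$ cycles $z$ such that no component of $z(\C)$ lies in $D(\C)$. Let $\Z^p_U(\X_K)$ be the subgroup of horizontal cycles, that is, those with components flat over $\OO_K$. If $\AL_K$ is ample and $z\neq0$ is horizontal and effective, we put
\[
\delta(z)=[K:\Q]\deg_{\AL_K}z,\qquad \nh_{\HAL}(z)=h_{\HAL}(z)/\delta(z).
\]

\begin{theorem}[Main Theorem, {\cite[Theorem 1.3]{F}}]\label{main}
Let $\X$ be an arithmetic variety and $D\subseteq\X_K$ a reduced divisor for which $D(\C)$ has simple normal crossings. Let $\AL$ be a line bundle on $\X$, ample on $\X_K$. Let $\HAL=(\AL,\|\cdot\|)$ be pre-log-log along $D$, and let $\HAL_0=(\AL,\|\cdot\|_0)$ be smooth. There are constants $\alpha,\beta,\gamma>0$ and an integer $R\geq0$ such that all non-zero effective $z\in\Z^p_U(\X_K)$ satisfy $\nh_{\HAL_0}(z)+\gamma\geq1$ and
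\begin{equation}\label{main_ineq}
\bigl|\nh_{\HAL}(z)-\nh_{\HAL_0}(z)\bigr|\leq\alpha+\beta\log^{R}\bigl(\nh_{\HAL_0}(z)+\gamma\bigr).
\end{equation}
When $\|\cdot\|$ is good along $D$, this holds with $R=1$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.4]{F}}]\label{cor_main}
If in addition $\AL$ is ample on $\X$, both assertions of Theorem \ref{thm_BGS} hold for $h_{\HAL}$ on the effective cycles of $\Z^p_U(\X)$.
\end{corollary}

The difference of the two heights is a sum of integrals over $z(\C)$. In \cite{F} the potential of the singular metric is split into two functions with positivity properties. The integrals are then reduced by nested inductions of integrations by parts. This requires Stokes formulas for singular forms, an embedded resolution of each cycle, a Bertini theorem and extensions of the base field. Later work defines heights for metrics of finite energy \cite{BF} or finite relative energy \cite{BK}. For finiteness properties \cite{BF} refers back to \cite{F}, and we know of no other proof of Theorem \ref{main}.

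Our argument uses none of the tools just listed. Let $t$ be a Weil function of $D$ and $\Omega$ a Poincar\'e metric on $U$. If $z(\C)$ has dimension $d$, the integrands are bounded in absolute value by a multiple of $(\log t)^R\,\Omega^d$. On the region $t\leq T$, a fixed multiple of $\Omega$ is dominated by the curvature of a \emph{smooth} metric on $\AL$ whose distance to $\|\cdot\|_0$ is only $O(\log T)$. Liouville's inequality for this smooth metric shows that the part of $z(\C)$ where $t$ is comparable to $T$ has Poincar\'e volume
\[
\prec\delta(z)\,\frac{H+\log T}{T},\qquad H=\nh_{\HAL_0}(z)+\gamma .
\]
Summing over $T=H,eH,e^2H,\ldots$ gives the theorem, for pre-log-log and good metrics at once.

Several ingredients are borrowed. From \cite{F} we keep the formula for the difference of heights as a starting point, the comparison of log-log forms with the metric of Carlson and Griffiths \cite{CG}, the radial integration in Proposition \ref{prop_pointwise}, and the use of sections vanishing on $D$ to get a Liouville inequality. Cutting off an unbounded potential is a standard device of pluripotential theory. Proposition \ref{prop_Liouville} is an arithmetic form of the Chern--Levine--Nirenberg inequality \cite{CLN}, and we use it as that inequality is used to bound capacities of sublevel sets (see \cite{GZ}). What we add is the observation that these devices replace all the singular integral calculus of \cite{F}. The only results on heights quoted in the proof of Theorem \ref{main} are the basic properties listed in \S\ref{subsec_heights}.

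Section \ref{sec_pointwise} contains the pointwise bound. Section \ref{sec_truncation} constructs the smooth metrics. In Section \ref{sec_heights} we estimate the volumes and prove the main theorem and its corollary.

\section{Pointwise bounds for log-log growth forms}\label{sec_pointwise}
In this section and the next, $X$ is a compact complex manifold of dimension $n$ and $\omega$ is a smooth positive $(1,1)$-form on $X$. We fix a divisor $D$ with simple normal crossings, with irreducible components $D_1,\ldots,D_m$, and we put $U=X\setminus D$.

\subsection{Growth conditions}
\begin{definition}[\cite{BKK}, \cite{Mu}]
A chart $(V;w_1,\ldots,w_n)$ is \emph{adapted} if all $|w_j|<1/e$ and $D\cap V=\{w_1\cdots w_l=0\}$ for some $l\geq0$. On such a chart put
\[
d\zeta_j=\begin{cases}\dfrac{dw_j}{w_j\log|w_j|^{-1}}&\text{if }j\leq l,\\[2mm] dw_j&\text{if }j>l,\end{cases}
\qquad\quad \lambda=1+\sum_{j\leq l}\log\log|w_j|^{-1}.
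\]
A smooth form on $U$ has \emph{log-log growth} if, on each relatively compact subset of each adapted chart, its coefficients with respect to the $d\zeta_j$ and $d\bar\zeta_j$ are $O(\lambda^N)$ for some $N\geq0$. It has \emph{Poincar\'e growth} if one can always take $N=0$.
\end{definition}

Let $\|\cdot\|=e^{-f/2}\|\cdot\|_0$ be a pre-log-log (resp.\ good) metric on a line bundle, with $\|\cdot\|_0$ smooth on $X$. The definition of such metrics requires that, for every local holomorphic frame $v$, the forms $\pd\log\|v\|^2$ and $\pd\cpd\log\|v\|^2$ have log-log (resp.\ Poincar\'e) growth. Smooth forms have Poincar\'e growth and $f$ is real, so
\begin{equation}\label{growth}
df\text{ and }\ddc f\text{ have log-log (resp.\ Poincar\'e) growth.}
\end{equation}
These are the only growth conditions we shall use.

\subsection{Comparison with a Poincar\'e metric}
\begin{notation}\label{notation}
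Let $s_k$ be the canonical section of $\OO(D_k)$. Choose smooth metrics on these bundles such that $t_k:=\log\|s_k\|^{-2}\geq1$. On $U$ define
\[
t=e+\sum_{k=1}^m t_k,\qquad
\eta_k=\frac{i}{2\pi}\pd t_k\wedge\cpd t_k\geq0,\qquad
\Omega=\omega+\sum_{k=1}^m\frac{\eta_k}{t_k^2}.
\]
We write $|\cdot|_\Omega$ for the pointwise norm of forms in the hermitian metric $\Omega$.
\end{notation}

\begin{proposition}\label{prop_pointwise}
Let $f:U\to\R$ be a smooth function satisfying \eqref{growth}. There are $C>0$ and an integer $R\geq1$ such that, on every locally closed complex submanifold of $U$, of any dimension $d$,
\[
\bigl|f\,(\omega+\ddc f)^q\wedge\omega^{d-q}\bigr|\leq C(\log t)^R\,\Omega^d\qquad(0\leq q\leq d)
\]
as measures. In the case of Poincar\'e growth, $R=1$.
\end{proposition}

\begin{proof}
Cover $X$ by finitely many closed polydiscs $P=\{|w_j|\leq r\text{ for all }j\}$, each contained in an adapted chart $V$. We take the charts so small that each $\{w_j=0\}$, $j\leq l$, is the trace on $V$ of some $D_k$. Choose $N$ such that the coefficients of $df$ and $\ddc f$ are $O(\lambda^N)$ on all these polydiscs, with $N=0$ in the case of Poincar\'e growth. We work on one of the sets $P\setminus D$.

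\emph{Step 1: $\lambda\prec\log t$ and $|\ddc f|_\Omega\prec\lambda^N$.} If $\{w_j=0\}=D_k\cap V$, then $t_k=\log|w_j|^{-2}+g$ with $g$ smooth on $V$. Both $t_k$ and $\log|w_j|^{-1}$ are at least $1$, so
\[
t_k\prec\log|w_j|^{-1}\prec t_k,\qquad d\zeta_j=\frac{\pd g-\pd t_k}{\log|w_j|^{-1}}.
\]
In particular $\lambda\prec\log t$. Since $\Omega\geq\omega$, forms that are smooth on $V$ have bounded norm on $P\setminus D$. Since $\Omega\geq\eta_k/t_k^2$, we have $|\pd t_k|_\Omega\prec t_k$. Hence $|d\zeta_j|_\Omega\prec1$ for all $j\leq n$, which gives the bound on $\ddc f$.

\emph{Step 2: $|f|\prec\lambda^{N+1}$.} Starting from $x\in P\setminus D$, move $w_1,\ldots,w_l$ radially outwards, one after the other, until each has modulus $r$. The endpoint $y$ lies in a fixed compact subset of $U$, on which $f$ is bounded. Along the path $\lambda$ decreases and $\sum_j|d\zeta_j|=|d\lambda|$. Therefore
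\[
|f(x)-f(y)|\prec\int_{\lambda(y)}^{\lambda(x)}\lambda^N\,d\lambda\leq\lambda(x)^{N+1}.
\]

By the two steps, the form in the statement has norm $\prec(\log t)^R$, with $R=(n+1)N+1$. Restriction to a submanifold does not increase the norm of a form, and the induced volume form is $\Omega^d/d!$. The proposition follows.
\end{proof}

\section{Truncating the Poincar\'e metric}\label{sec_truncation}
Carlson and Griffiths \cite{CG} obtain a metric comparable to $\Omega$ from the potential $-\sum_k\log t_k$. We modify each term so that it is constant near $D_k$.

\begin{proposition}\label{prop_truncation}
There is $\varepsilon>0$ such that, for every $T\geq1$, some smooth function $u_T$ on $X$ satisfies:
\begin{itemize}
\item[i.] $0\leq u_T\leq1+\log T$;
\item[ii.] $\omega_T:=\omega+\ddc u_T$ is positive on $X$;
\item[iii.] $\omega_T\geq\varepsilon\Omega$ on $\{t\leq T\}$.
\end{itemize}
Moreover $u_T$ is a symmetric function of $t_1,\ldots,t_m$.
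\end{proposition}

\begin{proof}
On $U$ the form $\ddc t_k$ is the first Chern form of $\OO(D_k)$, which is smooth on $X$. Choose $A\geq1$ with $\ddc t_k\leq A\omega$ for all $k$, and put $\varepsilon=1/(1+mA)$. Fix a smooth non-increasing function $\rho:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[e,+\infty)$. Define
\[
\chi(x)=\int_x^{+\infty}\rho(y/T)\,\frac{dy}{y}\quad(x>0),\qquad u_T=\varepsilon\sum_{k=1}^m\chi(t_k).
\]
Since $\chi$ vanishes on $[eT,+\infty)$, the function $\chi(t_k)$ vanishes near $D_k$, and $u_T$ is smooth on $X$. For $x\geq1$ we have $0\leq\chi(x)\leq\log(eT)$. As $\varepsilon m\leq1$, this proves \textit{i}.

The derivative $\chi'(x)=-\rho(x/T)/x$ is non-decreasing, and it lies in $[-1,0]$ for $x\geq1$. Since $1-\varepsilon mA=\varepsilon$, we get on $U$
\[
\omega_T=\omega+\varepsilon\sum_k\bigl(\chi'(t_k)\,\ddc t_k+\chi''(t_k)\,\eta_k\bigr)
\geq\varepsilon\Bigl(\omega+\sum_k\chi''(t_k)\,\eta_k\Bigr).
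\]
Because $\chi''\geq0$, we have $\omega_T\geq\varepsilon\omega$ on $U$, hence on $X$. This is \textit{ii}. Finally $\chi''(x)=1/x^2$ for $x\leq T$, which gives \textit{iii}.
\end{proof}

\section{Comparison of arakelovian heights}\label{sec_heights}
We return to the hypotheses of Theorem \ref{main}. For a horizontal cycle $z$ we write $Z=z(\C)$ and $d=\dim Z$. Recall that $\delta(z)$ is the integral over $Z$ of the $d$-th power of the first Chern form of any smooth metric on $\AL$.

\subsection{Basic properties of heights}\label{subsec_heights}
Heights are additive in the cycle. The height of a cycle contained in the fiber over a prime $\wp$ is its degree times $\log\#(\OO_K/\wp)$, whatever the metric. We also use the following facts, where $\HAL_0$ is any smooth hermitian line bundle.
\begin{itemize}
\item[\textit{H1.}] \cite[Proposition 3.2.1]{BGS}. Let $z$ be horizontal and integral. If a global section $\sigma$ of $\AL$ does not vanish identically on $z$, then
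\[
\int_Z\log\|\sigma\|_0^{-2}\;c_1(\HAL_0)^d=2h_{\HAL_0}(z)-2h_{\HAL_0}(\gdiv(\sigma).z).
\]
Replacing $\HAL_0$ by its $a$-th power multiplies $h_{\HAL_0}(z)$ by $a^{d+1}$.

\item[\textit{H2.}] \cite[Proposition 3.2.2]{BGS}. Suppose $\AL_K$ is ample. Changing the smooth metric and the model $(\X,\AL)$ of $(\X_K,\AL_K)$ changes $\nh_{\HAL_0}$ by a bounded function on non-zero effective horizontal cycles.

\item[\textit{H3.}] \cite[Proposition 3.2.4]{BGS}. If $c_1(\HAL_0)$ is positive and $\AL$ is generated by global sections of sup norm at most $1$, then all effective cycles have non-negative height.

\item[\textit{H4.}] If $\|\cdot\|=e^{-f/2}\|\cdot\|_0$ is smooth or pre-log-log, and $z\in\Z^p_U(\X_K)$, then
\[
h_{\HAL}(z)-h_{\HAL_0}(z)=\frac12\sum_{q=0}^d\int_Z f\,\bigl(c_1(\HAL_0)+\ddc f\bigr)^q\wedge c_1(\HAL_0)^{d-q}.
\]
\end{itemize}
For smooth metrics \textit{H4} is the usual change of metric formula \cite[\S3.2]{BGS}. For pre-log-log metrics it is part of the construction of Burgos, Kramer and K\"uhn (\cite[\S7]{BKK} and \cite{BKK2}, recalled in this form in \cite[\S6.1]{F}). It may be read as the definition of $h_{\HAL}$, since the argument below also shows that the integrals converge absolutely.

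\subsection{Bounding Poincar\'e integrals}\label{subsec_volume}
In this subsection we make two assumptions, to be removed in \S\ref{subsec_proof}:
\begin{itemize}
\item[\textit{A1.}] $\X$ is a closed subscheme of a projective space over $\OO_K$, and $\HAL_0$ is $\OO(1)$ with the Fubini--Study metric;
\item[\textit{A2.}] $\AL_K(-D)$ is generated by its global sections.
\end{itemize}
Then $\omega:=c_1(\HAL_0)$ is positive, and $h_{\HAL_0}\geq0$ on effective cycles by \textit{H3}. We apply Notation \ref{notation} to $X=\X(\C)$ and $D(\C)$.

Conjugation permutes the components of $D(\C)$, say $F_\infty(D_k)=D_{k'}$, and $t_{k'}\circ F_\infty-t_k$ is smooth on $X$. We may therefore replace $t_k$ by $(t_k+t_{k'}\circ F_\infty)/2$. After this change $F_\infty$ permutes the $t_k$, so the functions $u_T$ of Proposition \ref{prop_truncation} are $F_\infty$-invariant.

\begin{theorem}\label{thm_volume}
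Fix an integer $R\geq0$. For all non-zero effective $z\in\Z^p_U(\X_K)$,
\[
\int_Z(\log t)^R\,\Omega^d\prec\delta(z)\log^R\bigl(\nh_{\HAL_0}(z)+e\bigr).
\]
\end{theorem}

The theorem rests on a Liouville inequality that is uniform in the smooth metric.

\begin{proposition}\label{prop_Liouville}
There is a constant $c>0$ with the following property. Let $u$ be a smooth $F_\infty$-invariant function on $X$ such that $0\leq u\leq M$ and $\omega+\ddc u$ is positive. Then every effective $z\in\Z^p_U(\X_K)$ satisfies
\[
\int_Z t\,(\omega+\ddc u)^d\leq2h_{\HAL_0}(z)+\bigl((d+1)M+c\bigr)\delta(z).
\]
\end{proposition}

We first deduce the theorem, and then prove the proposition.

\begin{proof}[Proof of Theorem \ref{thm_volume}]
Put $H=\nh_{\HAL_0}(z)+e\geq e$ and $T_j=e^jH$. Cut $Z\cap U$ into the pieces
\[
Z_0=Z\cap\{t\leq T_0\},\qquad Z_j=Z\cap\{T_{j-1}<t\leq T_j\}\quad(j\geq1).
\]
By Proposition \ref{prop_truncation}, $\omega_{T_j}^d$ is a positive measure of mass $\delta(z)$ on $Z$, and $\varepsilon^d\Omega^d\leq\omega_{T_j}^d$ on $Z_j$. Hence $\varepsilon^d\int_{Z_0}\Omega^d\leq\delta(z)$. For $j\geq1$, Proposition \ref{prop_Liouville} with $u=u_{T_j}$ and $M=1+j+\log H$ gives
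\[
\varepsilon^d\int_{Z_j}\Omega^d\leq\frac{1}{T_{j-1}}\int_Z t\,\omega_{T_j}^d
\leq\frac{2H+(d+1)(1+j+\log H)+c}{e^{j-1}H}\,\delta(z).
\]
Thus $\int_{Z_j}\Omega^d\prec(j+1)e^{-j}\delta(z)$, uniformly in $j\geq0$ and $z$. On $Z_j$ we have $1\leq\log t\leq(j+1)\log H$. Therefore
\[
\int_Z(\log t)^R\,\Omega^d\prec\delta(z)(\log H)^R\sum_{j\geq0}(j+1)^{R+1}e^{-j},
\]
and the series converges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_Liouville}]
By \textit{A2} there is a finite set $\Sigma$ of sections of $\AL_K$ whose common zero set is $D$. After multiplying them by a positive integer, we may assume that they are sections of $\AL$ over $\X$. For $\sigma\in\Sigma$ the quotient $\sigma/(s_1\cdots s_m)$ is holomorphic on the compact manifold $X$, so its norm is bounded. Hence there is $c>0$ such that
\begin{equation}\label{eq_t}
t\leq\log\|\sigma\|_0^{-2}+c\qquad\text{for all }\sigma\in\Sigma.
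\end{equation}

Both sides of the desired inequality are additive in $z$, so we may assume that $z$ is integral. Its generic point is not in $D$, so some $\sigma\in\Sigma$ does not vanish identically on $z$.

Let $\HAL_u$ be $\AL$ with the smooth metric $\|\cdot\|_u=e^{-u/2}\|\cdot\|_0$. Its first Chern form is $\omega+\ddc u$. Since $\|\cdot\|_u\leq\|\cdot\|_0$, inequality \eqref{eq_t} remains true for $\|\cdot\|_u$, and the homogeneous coordinates still have norm at most $1$. So \textit{H3} applies to $\HAL_u$ and the effective cycle $\gdiv(\sigma).z$. Together with \textit{H1}, this yields
\begin{align*}
\int_Z t\,(\omega+\ddc u)^d-c\,\delta(z)&\leq\int_Z\log\|\sigma\|_u^{-2}\,(\omega+\ddc u)^d\\
&=2h_{\HAL_u}(z)-2h_{\HAL_u}(\gdiv(\sigma).z)\leq2h_{\HAL_u}(z).
\end{align*}
By \textit{H4}, the difference $2h_{\HAL_u}(z)-2h_{\HAL_0}(z)$ is a sum of $d+1$ integrals of $u$ against positive measures of mass $\delta(z)$. It is therefore at most $(d+1)M\delta(z)$.
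\end{proof}

\subsection{Proof of the main theorem}\label{subsec_proof}
\begin{proof}[Proof of Theorem \ref{main}]
Write $\nh=\nh_{\HAL}$ and $\nh_0=\nh_{\HAL_0}$.

\emph{Step 1.} Suppose that \textit{A1} and \textit{A2} hold, so that $\nh_0\geq0$. Applying \textit{H4}, Proposition \ref{prop_pointwise} and Theorem \ref{thm_volume} in turn, we find
\begin{equation}\label{eq_special}
|\nh(z)-\nh_0(z)|\prec\frac1{\delta(z)}\int_Z(\log t)^R\,\Omega^d\prec\log^R\bigl(\nh_0(z)+e\bigr),
\end{equation}
with $R=1$ if the metric is good.

\emph{Step 2.} In general, choose $a\geq1$ such that $\AL_K^{\otimes a}$ is very ample and $\AL_K^{\otimes a}(-D)$ is globally generated. Embed $\X_K$ in some $\PP^b_K$ by $\AL_K^{\otimes a}$, and let $\X'$ be its Zariski closure in $\PP^b_{\OO_K}$. We identify horizontal cycles on $\X$ and $\X'$ through their generic fibers. Let $\nh'$, $\nh'_0$ and $\nh'_{\mathrm{FS}}$ be the normalized heights on $\X'$ attached to $\OO(1)$ with the metrics $\|\cdot\|^{\otimes a}$, $\|\cdot\|_0^{\otimes a}$ and Fubini--Study, respectively.

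The right-hand side of \textit{H4} does not depend on the model, so $\nh'-\nh'_0=a(\nh-\nh_0)$. By \textit{H1} and \textit{H2} there is a constant $B>0$ with
\[
|\nh'_{\mathrm{FS}}-\nh'_0|\leq B,\qquad|\nh'_{\mathrm{FS}}-a\nh_0|\leq B.
\]
Put $\gamma=B+e$. Since $\nh'_{\mathrm{FS}}\geq0$, we have $\nh_0+\gamma\geq e$ and $e\leq\nh'_{\mathrm{FS}}+e\leq a(\nh_0+\gamma)$. The metric $\|\cdot\|^{\otimes a}$ is pre-log-log, and it is good if $\|\cdot\|$ is. So \eqref{eq_special} holds for $\nh'$ and $\nh'_{\mathrm{FS}}$, with some implied constant $C$. We conclude that
\begin{align*}
|\nh-\nh_0|\leq|\nh'-\nh'_0|&\leq B+C\log^R\bigl(\nh'_{\mathrm{FS}}+e\bigr)\\
&\leq B+C(1+\log a)^R\log^R\bigl(\nh_0+\gamma\bigr).
\end{align*}
This is \eqref{main_ineq}, with $R=1$ in the good case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
The function $\beta\log^Rx-x/2$ is bounded above for $x\geq1$. Hence \eqref{main_ineq} provides a constant $\kappa'>0$ such that
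\[
h_{\HAL}(z)\geq\tfrac12h_{\HAL_0}(z)-\kappa'\deg_{\AL_K}z
\]
for all effective $z\in\Z^p_U(\X_K)$. An effective cycle supported on closed fibers satisfies the same inequality: its generic degree is $0$, and its two heights are equal and non-negative because $\AL$ is ample. By additivity the inequality holds for all effective $z\in\Z^p_U(\X)$. Both assertions now follow from Theorem \ref{thm_BGS}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} R. Berman and G. Freixas i Montplet, \emph{An arithmetic Hilbert--Samuel theorem for singular hermitian line bundles and cusp forms}, Compos. Math. \textbf{150} (2014), 1703--1728.

\bibitem{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. \textbf{7} (1994), 903--1027.

\bibitem{BK} J. I. Burgos Gil and J. Kramer, \emph{On the height of the universal abelian variety}, arXiv:2403.11745.

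\bibitem{BKK2} J. I. Burgos Gil, J. Kramer and U. K\"uhn, \emph{Arithmetic characteristic classes of automorphic vector bundles}, Doc. Math. \textbf{10} (2005), 619--716.

\bibitem{BKK} J. I. Burgos Gil, J. Kramer and U. K\"uhn, \emph{Cohomological arithmetic Chow rings}, J. Inst. Math. Jussieu \textbf{6} (2007), 1--172.

\bibitem{CG} J. Carlson and P. Griffiths, \emph{A defect relation for equidimensional holomorphic mappings between algebraic varieties}, Ann. of Math. (2) \textbf{95} (1972), 557--584.

\bibitem{CLN} S. S. Chern, H. I. Levine and L. Nirenberg, \emph{Intrinsic norms on a complex manifold}, Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 119--139.

\bibitem{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{F} G. Freixas i Montplet, \emph{Heights and metrics with logarithmic singularities}, J. Reine Angew. Math. \textbf{627} (2009), 97--153. Numbering as in arXiv:0704.1046.

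\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. \textbf{15} (2005), 607--639.

\bibitem{Mu} D. Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977), 239--272.
\end{thebibliography}

\end{document}
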